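\documentclass{article}
\usepackage[margin = 1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{defn}[theorem]{Definition}

\begin{document}

\title{Egan conjecture follows from Cauchy--Schwarz}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A Euclidean simplex of dimension $n\geqslant 2$ with circumradius $R$, inradius $r$ and distance $d$ from circumcenter to incenter satisfies
\begin{equation*}
(R-nr)(R+(n-2)r)\geqslant d^2 .
\end{equation*}
This was conjectured by Egan and proved by Drozdov, as a limit of an inequality for spherical simplices. We derive each of the two inequalities directly from the Cauchy--Schwarz inequality.
\end{abstract}

\section{Introduction}

Write $R$ and $r$ for the circumradius and the inradius of a simplex, and $d$ for the distance from its circumcenter to its incenter. For triangles, Chapple and Euler found in the eighteenth century that
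\begin{equation*}
R(R-2r)=d^2 .
\end{equation*}
For tetrahedra the two radii no longer determine $d$, but Grace \cite{Grace} and Danielsson \cite{Danielsson} obtained the bound
\begin{equation*}
(R-3r)(R+r)\geqslant d^2 .
\end{equation*}
It was later reproved by Milne \cite{Milne}, using quantum information theory, and by L\'aszl\'o \cite{Laszlo}, using computer algebra.

In 2014 Egan (see \cite{Baez}) proposed the $n$-dimensional bound $(R-nr)(R+(n-2)r)\geqslant d^2$, which can be rewritten as
\begin{equation}
(R-r+d)(R-r-d)\geqslant (n-1)^2r^2 .
\label{eq:egan}
\end{equation}

In 2023 Drozdov \cite{Drozdov} gave the only earlier proof for all $n$ that we know of. His main theorem concerns two mutually polar spherical simplices. He brings their circumscribed cones to a common normal form by a Lorentz singular value decomposition, and there estimates a trace. The Euclidean inequality then follows by letting the radius of the ambient sphere tend to infinity.

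We prove his spherical theorem, including the equality for triangles (Theorem \ref{th:main}), and independently of it inequality \eqref{eq:egan} (Theorem \ref{th:egan}). No normal form, preliminary estimate or passage to the limit is needed. The observation is that \eqref{eq:egan} is already a Cauchy--Schwarz inequality: its factors $R-r\pm d$, the two gaps between the spheres along the line of centers, are the two sums of squares.

Two ingredients come from earlier work. Expanding a trace over the vertices and facet normals of a simplex, and bounding it term by term, is the last step of Drozdov's argument; Gibson, Saldanha and Tomei \cite[Section 3]{GST} had done the same for a simplex between concentric ellipsoids. Regrouping four non-negative factors before applying Cauchy--Schwarz is a familiar way to prove separability criteria for quantum states, see \cite{GS}, and the link between separability and the case $n=3$ is the subject of \cite{Milne}. What we add is to take the trace only over the directions orthogonal to the centers. This makes the regrouping available in every dimension.

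\section{The Main Result}

We use the setting of \cite{Drozdov}.

\begin{defn} \textbf{Spherical Simplex, Circumcenter and Circumradius.}
A spherical simplex in $S^{n-1}$ is a basis $U=\{u_1,\dots,u_n\}$ of $\mathbb{R}^n$ made of unit vectors. Its circumcenter $O\in S^{n-1}$ and circumradius $\beta\in(0,\frac{\pi}{2})$ are determined by $u_i\cdot O=\cos\beta$ for all $i$.
\end{defn}

\begin{defn} \textbf{Polarity.}
Spherical simplices $U=\{u_i\}$ and $V=\{v_i\}$ are mutually polar when $u_i\cdot v_j$ is zero for $i\neq j$ and positive for $i=j$.
\end{defn}

Thus the $v_i$ are the inner unit normals to the facets of $U$, and the circumcenter of $V$ is the incenter of $U$.

\begin{theorem}[Drozdov]
\label{th:main}
Let $n\geqslant 3$, and let $U,V$ be mutually polar spherical simplices in $S^{n-1}$ with circumradii $\beta,\gamma$, whose circumcenters are at spherical distance $\alpha$. Put $b=\tan\beta$ and $c=\tan\gamma$. Then
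\begin{equation*}
\Delta:=(bc-1)^2\cos^2\alpha-(b+c)^2\sin^2\alpha\;\geqslant\;(n-2)^2 ,
\end{equation*}
with equality whenever $n=3$.
\end{theorem}

\begin{proof}
\begin{enumerate}[leftmargin = *]

\item \textbf{Dual bases:}
Put $w_i:=1/(u_i\cdot v_i)>0$. By polarity every vector $y$ equals $\sum_i w_i(v_i\cdot y)u_i$, so
\begin{equation}
\sum_i w_i\,(u_i\cdot x)(v_i\cdot y)=x\cdot y\qquad\text{for all }x,y\in\mathbb{R}^n .
\label{eq:dual}
\end{equation}
Choose an orthonormal basis $e_1,\dots,e_n$ in which the circumcenter of $U$ is $e_1$ and that of $V$ is $f_1:=e_1\cos\alpha+e_2\sin\alpha$. Let $f_2:=-e_1\sin\alpha+e_2\cos\alpha$. A prime will denote orthogonal projection onto the span of $e_3,\dots,e_n$. Summing \eqref{eq:dual} over $x=y=e_k$, $k=3,\dots,n$, gives
\begin{equation}
\sum_i w_i\,u_i'\cdot v_i'=n-2 .
\label{eq:trace}
\end{equation}

\item \textbf{Factoring the lengths:}
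Put $p_\pm:=be_1\pm e_2$ and $q_\pm:=cf_1\pm f_2$. Then
\begin{equation*}
u_i\cdot p_\pm=\sin\beta\pm u_i\cdot e_2,\qquad v_i\cdot q_\pm=\sin\gamma\pm v_i\cdot f_2 .
\end{equation*}
Since $u_i$ and $v_i$ are unit vectors, $|u_i'|^2=\sin^2\beta-(u_i\cdot e_2)^2$ and $|v_i'|^2=\sin^2\gamma-(v_i\cdot f_2)^2$. Hence the four numbers $u_i\cdot p_\pm$, $v_i\cdot q_\pm$ are non-negative, and
\begin{equation}
|u_i'|^2=(u_i\cdot p_+)(u_i\cdot p_-),\qquad |v_i'|^2=(v_i\cdot q_+)(v_i\cdot q_-).
\label{eq:factor}
\end{equation}

\item \textbf{Cauchy--Schwarz:}
We pair $p_+$ with $q_-$, and $p_-$ with $q_+$. By \eqref{eq:trace}, \eqref{eq:factor} and, in the last line, the Cauchy--Schwarz inequality together with \eqref{eq:dual},
\begin{align*}
n-2\leqslant\sum_i w_i|u_i'||v_i'|
&=\sum_i\sqrt{w_i(u_i\cdot p_+)(v_i\cdot q_-)}\,\sqrt{w_i(u_i\cdot p_-)(v_i\cdot q_+)}\\
&\leqslant\sqrt{p_+\cdot q_-}\,\sqrt{p_-\cdot q_+}\,.
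\end{align*}
As $p_\pm\cdot q_\mp=(bc-1)\cos\alpha\pm(b+c)\sin\alpha$, the last expression is $\sqrt{\Delta}$. This proves the inequality.

\item \textbf{Equality for triangles:}
Let $n=3$. By \eqref{eq:factor} we can choose real square roots $s_i^\pm$ of $u_i\cdot p_\pm$ and $t_i^\pm$ of $w_i\,v_i\cdot q_\pm$, with signs such that
\begin{equation*}
s_i^+s_i^-=u_i\cdot e_3,\qquad t_i^+t_i^-=w_i\,v_i\cdot e_3 .
\end{equation*}
Consider the four vectors $X_\pm:=(s_i^\pm t_i^\mp)_{i=1}^3$ and $Y_\pm:=(s_i^\pm t_i^\pm)_{i=1}^3$. Each of their inner products is an instance of \eqref{eq:dual}:
\begin{gather*}
|X_\pm|^2=p_\pm\cdot q_\mp,\qquad
|Y_\pm|^2=p_\pm\cdot q_\pm=(bc+1)\cos\alpha\pm(c-b)\sin\alpha,\\
X_+\cdot X_-=Y_+\cdot Y_-=e_3\cdot e_3=1,\qquad
X_\pm\cdot Y_\pm=p_\pm\cdot e_3=0,\qquad
X_\mp\cdot Y_\pm=e_3\cdot q_\pm=0 .
\end{gather*}
So their Gram matrix is block diagonal. It is singular, because four vectors in $\mathbb{R}^3$ are linearly dependent:
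\begin{equation*}
0=\bigl(|X_+|^2|X_-|^2-1\bigr)\bigl(|Y_+|^2|Y_-|^2-1\bigr)=(\Delta-1)(\Delta+4bc-1).
\end{equation*}
The second factor is positive, since $\Delta\geqslant 1$ by step 3. Therefore $\Delta=1$. \qedhere
\end{enumerate}
\end{proof}

\section{The Grace--Danielsson Inequality in $n$ Dimensions}

In Euclidean space barycentric coordinates play the role of \eqref{eq:dual}, and the same argument applies directly. The proof below uses nothing from the previous section.

\begin{theorem}[Egan conjecture; Drozdov]
\label{th:egan}
Let $n\geqslant 2$. If an $n$-dimensional Euclidean simplex has circumradius $R$ and inradius $r$, and its incenter lies at distance $d$ from its circumcenter, then
\begin{equation*}
(R-nr)(R+(n-2)r)\geqslant d^2 .
\end{equation*}
\end{theorem}

\begin{proof}
\begin{enumerate}[leftmargin = *]

\item \textbf{Barycentric coordinates:}
Place the origin at the circumcenter, and choose an orthonormal basis $e_1,\dots,e_n$ in which the incenter is $I=de_1$. Let $u_1,\dots,u_{n+1}$ be the vertices, $v_i$ the inner unit normal to the facet opposite $u_i$, and $h_i$ the altitude from $u_i$. Put $w_i:=r/h_i>0$.

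For any $x\in\mathbb{R}^n$, the point $I+rx$ is at signed distance $r(1+v_i\cdot x)$ from the hyperplane of the $i$-th facet. Its barycentric coordinates are therefore $w_i(1+v_i\cdot x)$, which means that
\begin{equation*}
\sum_i w_i(1+v_i\cdot x)=1,\qquad \sum_i w_i(1+v_i\cdot x)\,u_i=de_1+rx .
\end{equation*}
Comparing the constant and the linear terms in $x$, we find
\begin{equation}
\sum_i w_i=1,\qquad \sum_i w_iv_i=0,\qquad \sum_i w_iu_i=de_1,\qquad \sum_i w_i\,u_iv_i^T=r\,\mathrm{Id}.
\label{eq:moments}
\end{equation}
Split off the first coordinate: $u_i=(s_i,u_i')$ and $v_i=(t_i,v_i')$, with $u_i',v_i'\in\mathbb{R}^{n-1}$. Then \eqref{eq:moments} gives
\begin{equation*}
\sum_i w_i\,u_i'\cdot v_i'=(n-1)r,\qquad \sum_i w_i(R\pm s_i)(1\mp t_i)=R-r\pm d .
\end{equation*}

\item \textbf{Cauchy--Schwarz:}
Since $|u_i|=R$ and $|v_i|=1$, we have $|u_i'|^2=(R+s_i)(R-s_i)$ and $|v_i'|^2=(1+t_i)(1-t_i)$, with all four factors non-negative. Hence
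\begin{align*}
(n-1)r\leqslant\sum_i w_i|u_i'||v_i'|
&=\sum_i\sqrt{w_i(R+s_i)(1-t_i)}\,\sqrt{w_i(R-s_i)(1+t_i)}\\
&\leqslant\sqrt{R-r+d}\,\sqrt{R-r-d}\,.
\end{align*}
Squaring, we obtain $d^2\leqslant(R-r)^2-(n-1)^2r^2=(R-nr)(R+(n-2)r)$. \qedhere
\end{enumerate}
\end{proof}

\end{document}
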